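\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}

\title{The cubic law for heavy fermions bound by a light particle on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} We consider $N$ identical fermions of mass $M$ attracted by a contact force to one particle of mass $m$ on the line. A mean-field calculation of Tononi, Givois and Petrov predicts that a large cluster of this kind is bound when $M/m>\pi^2N^3/36$. We derive this threshold from the many-body Hamiltonian in the limit $M/m\to\infty$. The rescaled energy needed to detach a single fermion converges to the Thomas--Fermi chemical potential, which vanishes exactly at the predicted value. All clusters below the threshold are bound. Above it, any number of further fermions can lower the energy only by an exponentially small amount.

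\medskip

\noindent{\bf AMS classification codes:} Primary: 81V70, Secondary: 81Q10, 35P15.

\section{Introduction}

This paper asks how many identical heavy fermions one light particle can hold together on the line. The system is described by the Hamiltonian
\begin{equation}\label{phys}
-\frac1{2m}\partial_y^2-\frac1{2M}\sum_{i=1}^N\partial_{x_i}^2-g\sum_{i=1}^N\delta(x_i-y),\qquad g>0,
\end{equation}
on functions antisymmetric in $x_1,\dots,x_N$. The attraction competes with the Pauli principle, and by scaling the outcome depends only on $N$ and $M/m$. The cluster is called \emph{bound} if its energy is strictly below that of the cluster with one fermion less.

Much is known in special cases. For equal masses the model was solved by McGuire \cite{McG}. For $N=2$, Kartavtsev, Malykh and Sofianos \cite{KMS} identified $M/m=1$ as the critical ratio, confirming a conjecture from \cite{CDR}, and the eigenvalue asymptotics for $M\gg m$ was proved in \cite{CPS}. The case $N=3$ was treated in the Born--Oppenheimer approximation in \cite{Me}. Tononi, Givois and Petrov \cite{TGP} computed numerically the critical ratios $1.76$, $4.2$ and $12.0$ for $N=3,4,5$. For large $N$ they replaced \eqref{phys} by a Thomas--Fermi functional and predicted that binding stops at
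\begin{equation}\label{law}
N=N_*:=\Bigl(\frac{36}{\pi^2}\,\frac Mm\Bigr)^{1/3},
\end{equation}
where the cluster has energy $-mg^2N_*^2/30$ and a $\cosh^{-2}$ profile. A planar analogue is given in \cite{GTP}. To our knowledge, none of these predictions has been derived from \eqref{phys}. The question is a short-range counterpart of the ionization problem for atoms, for which we refer to \cite{Zh,Ru,Si,LSST} and to the recent preprint \cite{OAI}. Thomas--Fermi limits of the total energy go back to \cite{LS}; see \cite{Ga} for trapped attractive fermions in low dimensions.

We prove the following for $M/m\to\infty$. The energy and the shape of the cluster are those found in \cite{TGP}. The separation energy of one fermion converges, after rescaling, to the Thomas--Fermi chemical potential. For each fixed $\delta>0$, all clusters with $N\leqslant(1-\delta)N_*$ are bound, while all fermions beyond $(1+\delta)N_*$ together gain at most $e^{-cN_*}$ times the binding energy of a pair. In one respect we fall short of the literal prediction: we do not prove that this last gain is exactly zero. Thus \eqref{law} is established up to possible states with exponentially small binding energy.

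There are two difficulties. First, the separation energy is smaller than the total energy by a factor of order $N$, so it cannot be found by subtracting two asymptotic formulas. We compare neighbouring clusters directly. To add a fermion we multiply an almost exact ground state, which is not known explicitly, by a cut-off function. This follows the pattern of the trial functions in \cite{Zh,GJ}, but our cut-off also has to vanish at all the other fermions. Second, there is no Coulomb repulsion to absorb the localization errors, as there is in the geometric method of \cite{Ru,Si,LSST}. We use the Pauli pressure instead. It decays at the same rate as the errors, and we exploit it by an induction over dyadic scales.

In Sec.~\ref{notation} we rescale the Hamiltonian and solve the limit variational problem. In Sec.~\ref{energy} we find the energy and the shape of the cluster. Sec.~\ref{existence} deals with the separation energy and the existence of bound clusters, and Sec.~\ref{saturation} with the clusters above the threshold.

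\section{Notation and statement of the problem}
\label{notation}

Put
\[
\ve=\frac mM,\qquad h=(\pi^2\ve)^{1/3},\qquad \nu_*=36^{1/3},
\]
so that $N_*=\nu_*/h$. We assume $\ve\leqslant1$. As in \cite{Gi}, antisymmetric functions are identified with functions on $S_N=\{x\in\R^N\colon x_1<\dots<x_N\}$ that vanish on the boundary. After a dilation, \eqref{phys} becomes $2mg^2h^{-2}H_N$, where $H_N$ is the operator of the form
\[
q_N[\Psi]=\|\partial_y\Psi\|^2+\ve\|\nabla_x\Psi\|^2-h\sum_{i=1}^N\int_{S_N}\Psi(x,x_i)^2\,dx,\qquad \Psi\in H^1_0(S_N\times\R).
\]
All functions are real, $\|\cdot\|$ is the $L_2$-norm, and $C$ stands for positive constants that may change from line to line. The form is closed and bounded below, because
\begin{equation}\label{sup}
\sup\varphi^2\leqslant\|\varphi\|\,\|\varphi'\|,\qquad\varphi\in H^1(\R).
\end{equation}
We set
\[
E_N=\inf\sigma(H_N),\qquad I_N=E_{N-1}-E_N,\qquad E_0=0.
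\]
Then $E_1=-h^2/(4+4\ve)$. Also $I_N\geqslant0$, since an extra fermion can be placed far away with arbitrarily small energy. The cluster is bound if $I_N>0$.

For a bounded Lipschitz function $G$ put $|G|_*^2=|\partial_yG|^2+\ve|\nabla_xG|^2$. We use the localization formulas (see \cite[Section 3.1]{CFKS})
\begin{align}
q_N[G\Psi]-E\|G\Psi\|^2&=\bigl((H_N-E)\Psi,G^2\Psi\bigr)+\int|G|_*^2\Psi^2,\label{ims1}\\
q_N[\Psi]&=\sum_\alpha q_N[G_\alpha\Psi]-\sum_\alpha\int|G_\alpha|_*^2\Psi^2.\label{ims2}
\end{align}
In the first one $\Psi\in\mathop{\rm Dom}H_N$, and in the second one $\sum_\alpha G_\alpha^2=1$.

The lowest kinetic energy of $l$ fermions in a Dirichlet interval of length $d$ is $\pi^2d^{-2}(1^2+\dots+l^2)$. Freezing all the other coordinates, we obtain
\begin{equation}\label{pauli}
\ve\sum_{j=i+1}^{i+l}\|\partial_{x_j}\Psi\|^2\geqslant\frac{h^3l^3}3\int\frac{\Psi^2}{(x_{i+l+1}-x_i)^2}.
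\end{equation}
In the same way the Hardy inequality gives
\begin{equation}\label{hardy}
\|\partial_{x_i}\Psi\|^2\geqslant\frac14\int\frac{\Psi^2}{(x_i-x_{i\pm1})^2}.
\end{equation}

In our units the Thomas--Fermi problem of \cite{TGP} reads
\[
\mathcal E(\varphi,n)=\int_\R\Bigl(\varphi'^2+\frac{n^3}3-n\varphi^2\Bigr),\qquad
e(\nu)=\inf\Bigl\{\mathcal E(\varphi,n)\colon\|\varphi\|=1,\ \int n\leqslant\nu\Bigr\}.
\]
Here $\varphi\in H^1(\R)$ and $n\in L_3(\R)$ are nonnegative, and $\nu\in(0,\infty]$. Since $n\varphi^2\leqslant n^3/6+C\varphi^3$, inequality \eqref{sup} shows that
\begin{equation}\label{coercive}
\mathcal E(\varphi,n)\geqslant\frac12\|\varphi'\|^2+\frac16\int n^3-C\qquad\text{if }\|\varphi\|=1.
\end{equation}
The Euler--Lagrange equations were integrated in \cite{TGP}. We also need uniqueness and compactness.

\begin{lemma}\label{lem-TF}
The problem $e(\nu)$ has a minimizer $(\varphi_\nu,n_\nu)$, which is unique up to translation. When it is centered, $\varphi_\nu$ is positive, even and decreasing on $\R_+$, and $n_\nu=(\varphi_\nu^2-\mu(\nu))_+^{1/2}$ for some $\mu(\nu)\geqslant0$. Moreover:

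{\rm(i)} if $\nu<\nu_*$, then $\mu(\nu)>0$, $\int n_\nu=\nu$, and the support of $n_\nu$ is a segment $[-t_\nu,t_\nu]$;

{\rm(ii)} if $\nu\geqslant\nu_*$, then $\mu(\nu)=0$, $\int n_\nu=\nu_*$, and
\[
n_\nu(t)=\varphi_\nu(t)=\frac{\nu_*^2}{24\cosh^2(\nu_*t/12)},\qquad e(\nu)=e_*:=-\frac{\nu_*^2}{60}<-\frac16;
\]

{\rm(iii)} if $\|\varphi_j\|=1$, $\limsup\int n_j\leqslant\nu$ and $\limsup\mathcal E(\varphi_j,n_j)\leqslant e(\nu)$, then suitable translates of $(\varphi_j,n_j)$ converge to $(\varphi_\nu,n_\nu)$ in $H^1\times L_3$.
\end{lemma}

\begin{proof}
\noindent{\bf Compactness.} We argue as in the concentration--compactness method \cite{Li}. Testing with $\tau^{1/2}\varphi(\tau t)$ and $\tau n(\tau t)$ for small $\tau$, we see that $e(\nu)<0$. A sequence as in (iii) is bounded in $H^1\times L_3$ by \eqref{coercive}. After multiplying $n_j$ by $1-o(1)$ we may assume that $\int n_j\leqslant\nu$. Taking the supremum over intervals $\Delta$ of unit length, we have
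\[
|e(\nu)|-o(1)\leqslant\int n_j\varphi_j^2\leqslant C\|\varphi_j\|_{H^1}^2\sup_\Delta\|n_j\|_{L_3(\Delta)}.
\]
So after a translation $\int_{-1}^1n_j^3\geqslant c>0$.

Let $R\geqslant1$ and $\chi^2+\eta^2=1$, where $\eta=0$ on $[-R,R]$, $\eta=1$ outside $[-2R,2R]$, and $\chi'^2+\eta'^2\leqslant CR^{-2}$. For every $\psi\in H^1$ and every admissible $n$,
\[
\int(\psi'^2-n\psi^2)\geqslant\Bigl(e(\nu)-\frac13\int n^3\Bigr)\|\psi\|^2.
\]
We apply this to the pairs $(\chi\varphi_j,n_j)$ and $(\eta\varphi_j,n_j{\bf 1}_{|t|>R})$ and add the results:
\[
\mathcal E(\varphi_j,n_j)+CR^{-2}\geqslant e(\nu)+\frac c3\|\eta\varphi_j\|^2.
\]
Hence the sequence $\varphi_j^2$ is tight. Along a subsequence, $\varphi_j\to\varphi$ in $L_2\cap L_3$ and weakly in $H^1$, and $n_j\to n$ weakly in $L_3$. By lower semicontinuity $(\varphi,n)$ is a minimizer, and $\|\varphi_j'\|$ and $\|n_j\|_{L_3}$ converge to the norms of the limits. Thus the convergence is strong, and (iii) will follow from uniqueness.

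\smallskip\noindent{\bf Uniqueness.} Let $(\varphi,n)$ be a minimizer. Minimization in $n$ gives $n=(\varphi^2-\mu)_+^{1/2}$, where $\mu\geqslant0$, and $\mu=0$ unless $\int n=\nu<\infty$. Minimization in $\varphi$ gives $\varphi''=(\lambda-n)\varphi$ with $\lambda>0$. Hence $\varphi>0$ and
\begin{equation}\label{first}
\varphi'^2=\lambda\varphi^2-\tfrac23(\varphi^2-\mu)_+^{3/2}.
\end{equation}
As a function of $\varphi>0$, the right-hand side has one zero $A$, and this zero is simple. So $\varphi$ has a single critical point, which we place at the origin, and it is even and determined by $A$ and $\mu$.

Put $\theta=\mu/A^2\in[0,1)$ and $b=n(0)=A\sqrt{1-\theta}$. On the support of $n$ we use the variable $s=n/b$. Then
\[
\varphi^2=A^2u,\qquad\varphi'^2=\tfrac23b^3(u-s^3),\qquad u:=s^2+\theta(1-s^2).
\]
Outside this support $\varphi$ is an exponential, which contributes $\mu/\sqrt\lambda$ to $\|\varphi\|^2$. With
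\[
\ell=\frac{s}{\sqrt{1-s^3/u}},\qquad X(\theta)=\int_0^1\frac su\,\ell\,ds,\qquad Y(\theta)=\int_0^1\ell\,ds
\]
we obtain
\[
\int n=\sqrt{6b(1-\theta)}\,X,\qquad 1=\|\varphi\|^2=\sqrt{\frac{6b^3}{1-\theta}}\Bigl(Y+\frac\theta{2(1-\theta)}\Bigr).
\]
The second identity determines $b$ from $\theta$. Eliminating $b$, we get
\[
\Bigl(\int n\Bigr)^3=\Gamma(\theta):=\frac{6(1-\theta)^2X^3}{Y+\frac{\theta}{2(1-\theta)}}.
\]
The functions $X$ and $Y$ are continuous and decreasing, with $X(0)=2$ and $Y(0)=4/3$. In particular, $\Gamma(0)=36$. Furthermore, $Y\geqslant\int_0^1s(3-3s)^{-1/2}ds>3/4$. Since $u-s^3\geqslant s^2(1-s)$,
\[
-\partial_\theta\ell=\frac{(1-s^2)s^3}{2u(u-s^3)}\,\ell\leqslant\frac su\,\ell,
\]
whence $Y'\geqslant-X\geqslant-2$. It follows that $(\log\Gamma)'\leqslant-2+3/(2Y)<0$ on $(0,1)$.

If $\nu<\nu_*$, then $\theta=0$ is impossible. So $\mu>0$ and $\int n=\nu$, and this determines $\theta$. If $\nu\geqslant\nu_*$, then $\mu>0$ would imply $\nu=\int n<\nu_*$. So $\mu=0$, and \eqref{first} with $\|\varphi\|=1$ gives the formulas in (ii).
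\end{proof}

\section{Energy and shape of the cluster}
\label{energy}

Throughout this section $h\to0$ and $hN\to\nu\in(0,\infty]$ along a sequence. For $x\in S_N$ let $\sigma_x=h\sum_i\delta_{x_i}$. Put $p=\lceil h^{-1/2}\rceil$. Define the step function $n_x$ to be $hp/|\Delta_r|$ on each of the intervals
\[
\Delta_r=(x_{(r-1)p+1},\,x_{rp+1}),\qquad1\leqslant r\leqslant(N-1)/p,
\]
and zero elsewhere. Then $\int n_x\leqslant hN$, and for all $t$
\begin{equation}\label{cumul}
\Bigl|\sigma_x\bigl((-\infty,t]\bigr)-\int_{-\infty}^tn_x\Bigr|\leqslant hp.
\end{equation}
For normalized $\varphi\in H^1(\R)$ set
\[
W(\varphi,x)=\|\varphi'\|^2+\frac{(1-1/p)^3}3\int n_x^3-\int\varphi^2\,d\sigma_x.
\]
With a normalized function $\Psi$ we associate the probability measure $dP=\|\Psi(x,\cdot)\|^2dx$ and the normalized sections $\varphi_x=\Psi(x,\cdot)/\|\Psi(x,\cdot)\|$. Applying \eqref{pauli} to the $p-1$ fermions inside each $\Delta_r$, we get
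\begin{equation}\label{W}
q_N[\Psi]\geqslant\int W(\varphi_x,x)\,dP(x).
\end{equation}

\begin{lemma}\label{lem-W}
For small $h$ we have $W(\varphi,x)\geqslant\frac14\|\varphi'\|^2-C$ and $\inf W\geqslant e(\nu)-o(1)$. If $\limsup W(\varphi,x)\leqslant e(\nu)$ along a sequence of pairs $(\varphi,x)$, then there are points $a\in\R$ such that, for every $\Lambda>0$,
\begin{equation}\label{conv}
\bigl\||\varphi|(\cdot+a)-\varphi_\nu\bigr\|_{H^1}\to0,\qquad
\sup_{|\Delta|\leqslant\Lambda}\Bigl|\sigma_x(a+\Delta)-\int_\Delta n_\nu\Bigr|\to0,
\end{equation}
where $\Delta$ runs over intervals.
\end{lemma}

\begin{proof}
Integration by parts and \eqref{cumul} give $|\int\varphi^2d\sigma_x-\int\varphi^2n_x|\leqslant2hp\|\varphi'\|$. Together with \eqref{coercive} this yields
\[
W(\varphi,x)\geqslant(1-Ch^{1/2})\,\mathcal E(|\varphi|,n_x)-Ch^{1/2}.
\]
The assertions now follow from \eqref{coercive}, Lemma~\ref{lem-TF}(iii) and \eqref{cumul}.
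\end{proof}

\begin{theorem}\label{thm-energy}
If $h\to0$ and $hN\to\nu\in(0,\infty]$, then $E_N\to e(\nu)$. Moreover, let $\|\Psi\|=1$ and $q_N[\Psi]-E_N\to0$. Then $\int\|\varphi_x'\|^2dP\leqslant C$, and there are sets $\mathcal G\subset S_N$ with $P(\mathcal G)\to1$ such that \eqref{conv} holds for $(\varphi_x,x)$ with some $a=a(x)$, uniformly in $x\in\mathcal G$.
\end{theorem}

\begin{proof}
By \eqref{W} and Lemma~\ref{lem-W}, $\liminf E_N\geqslant e(\nu)$. For the upper bound let $\|\varphi\|=1$, and let $n$ be a compactly supported step function with $\int n<\nu$. On each interval $\Delta$ where $n$ has a constant value $n_\Delta$, fill the first $\lfloor n_\Delta|\Delta|/h\rfloor$ Dirichlet modes. Multiply the resulting Slater determinant by $\varphi(y)$. For small $h$ this state contains at most $N$ fermions. Their kinetic energy tends to $\frac13\int n^3$, and $h$ times their density converges weakly to $n$. Hence $\limsup E_N\leqslant\mathcal E(\varphi,n)$. Step functions are dense, so $E_N\to e(\nu)$.

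Now choose $\alpha\to0+$ with $\inf W\geqslant e(\nu)-\alpha$ and $\int W\,dP\leqslant e(\nu)+\alpha$. The set $\mathcal G=\{x\colon W(\varphi_x,x)\leqslant e(\nu)+\sqrt\alpha\}$ has probability at least $1-2\sqrt\alpha$. Lemma~\ref{lem-W} applies to every sequence of points $x\in\mathcal G$, which gives the uniform convergence. The bound for $\int\|\varphi_x'\|^2dP$ comes from the first inequality of that lemma.
\end{proof}

In the units of \eqref{phys} the value $e_*$ corresponds to $-mg^2N_*^2/30$, as predicted in \cite{TGP}.

\section{Existence of the bound clusters}
\label{existence}

Since $E_N$ belongs to the spectrum, there are normalized functions $\Psi\in\mathop{\rm Dom}H_N$ with $\|(H_N-E_N)\Psi\|$ as small as we like. The next lemma inserts one more fermion, with coordinate $z$, into such a state. We write $\rho(x,z)=\min_i|z-x_i|$.

\begin{lemma}\label{lem-insert}
Let $F(x,z)$ be a bounded Lipschitz function on $S_N\times\R$ which vanishes whenever $\rho(x,z)=0$. Suppose that for almost all $x$
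\[
\int F^2\,dz\leqslant C_0,\qquad\int|\nabla_{x,z}F|^2\,dz\leqslant C_1.
\]
Then every normalized $\Psi\in\mathop{\rm Dom}H_N$ satisfies
\[
C_0I_{N+1}\geqslant h\int F(x,y)^2\Psi(x,y)^2\,dxdy-\ve C_1-C_0\|(H_N-E_N)\Psi\|.
\]
\end{lemma}

\begin{proof}
Put $x_0=-\infty$, $x_{N+1}=+\infty$ and $F_i=F\,{\bf 1}_{x_i<z<x_{i+1}}$ for $0\leqslant i\leqslant N$. Each $F_i$ is Lipschitz. The product $F_i(x,z)\Psi(x,y)$ belongs to the domain of $q_{N+1}$ if $z$ is regarded as the $(i+1)$-th heavy coordinate. We apply \eqref{ims1} for fixed $z$, integrate in $z$, and add the kinetic and potential energies of the new particle:
\begin{multline*}
-I_{N+1}\|F_i\Psi\|^2\leqslant q_{N+1}[F_i\Psi]-E_N\|F_i\Psi\|^2\\
=\int\bigl((H_N-E_N)\Psi,F_i^2\Psi\bigr)dz+\ve\int|\nabla_{x,z}F_i|^2\Psi^2-h\int F_i(x,y)^2\Psi^2.
\end{multline*}
It remains to sum over $i$ and to use $I_{N+1}\geqslant0$.
\end{proof}

Small clusters can be handled without any limit.

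\begin{lemma}\label{lem-small}
If $N\geqslant1$ and $32N^3<M/m$, then $I_{N+1}>0$.
\end{lemma}

\begin{proof}
Let $\|\Psi\|=1$ and $\gamma=\|(H_N-E_N)\Psi\|<|E_N|$. Then $q_N[\Psi]<0$, and \eqref{sup} gives $\|\partial_y\Psi\|\leqslant hN$. For $D=(4hN^2)^{-1}$, another application of \eqref{sup} shows that
\[
\int_{\rho(x,y)<D}\Psi^2\leqslant2ND\|\partial_y\Psi\|\leqslant\frac12.
\]
Next let $R>D$ and $G=\min\{(2\rho(x,y)/R-1)_+,1\}$. The function $G\Psi$ does not feel the interaction, so $q_N[G\Psi]\geqslant0$. By \eqref{ims1},
\[
|E_N|\int_{\rho(x,y)>R}\Psi^2\leqslant\gamma+8R^{-2}.
\]
In Lemma~\ref{lem-insert} take $F=f(\rho)$ with $f(t)=(\min\{t/D,1,2-t/R\})_+$. We may use $C_0=4NR$ and $C_1=4N(D^{-1}+R^{-1})$. Letting $\gamma\to0$, we find
\[
4NR\,I_{N+1}\geqslant h\Bigl(\frac12-16\ve N^3\Bigr)-\frac{8h}{|E_N|R^2}-\frac{4\ve N}R.
\]
The right-hand side is positive for large $R$.
\end{proof}

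\begin{theorem}\label{thm-binding}
If $h\to0$ and $hN\to\nu\in(0,\infty]$, then
\begin{equation}\label{ion}
h^{-1}I_N\to\mu(\nu).
\end{equation}
Furthermore, for every $\delta\in(0,1)$ and all sufficiently large $M/m$, all clusters with $1\leqslant N\leqslant(1-\delta)N_*$ are bound.
\end{theorem}

\begin{proof}
Choose a normalized $\Psi$ with $\|(H_N-E_N)\Psi\|\leqslant h^2$, and let $\mathcal G$ and $a=a(x)$ be given by Theorem~\ref{thm-energy}. For $\nu\geqslant\nu_*$ put $t_\nu=\infty$. In all cases $\varphi_\nu(t)^2\to\mu(\nu)$ as $t\to t_\nu$.

\smallskip\noindent{\bf Upper estimate of $I_N$.} Fix $x_N$, drop its kinetic energy, and bound the energy of the other particles below by $E_{N-1}$. This gives
\[
I_N\leqslant h^2+h\int\varphi_x(x_N)^2\,dP.
\]
Let $0<t<t_\nu$. The interval $(t,t+1)$ carries a positive part of the mass of $n_\nu$. So \eqref{conv} implies that $x_N>a+t$ on $\mathcal G$ for small $h$, and hence
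\[
\varphi_x(x_N)^2\leqslant\varphi_\nu(t)^2+o(1)\qquad\text{on }\mathcal G.
\]
By \eqref{sup} and the Cauchy--Schwarz inequality, the complement of $\mathcal G$ contributes at most $C(1-P(\mathcal G))^{1/2}$ to the integral. Letting $h\to0$ and then $t\to t_\nu$, we obtain $\limsup h^{-1}I_N\leqslant\mu(\nu)$. This proves \eqref{ion} for $\nu\geqslant\nu_*$.

\smallskip\noindent{\bf Lower estimate of $I_N$.} Let $\nu<\nu_*$. We insert a fermion just outside the edge of the cluster, measuring its position from the median particle $x_i$, $i=\lceil N/2\rceil$. The density $n_\nu$ is even, positive near the origin, and has mass $\nu$. Therefore \eqref{conv} gives $x_i-a\to0$ uniformly on $\mathcal G$.

Fix $\tau>0$, $\Lambda>0$ and $\psi\in C_0^\infty(t_\nu+2\tau,t_\nu+3\tau)$ with $\|\psi\|=1$. Put
\[
F(x,z)=\psi(z-x_i)\min\Bigl\{\frac{\rho(x,z)}{\Lambda h},1\Bigr\}.
\]
Lemma~\ref{lem-insert} applies with $C_0=1$ and $C_1=C_\psi(1+N/(\Lambda h))$, where $C_\psi$ depends only on $\psi$.

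For $x\in\mathcal G$ and small $h$, the support of $F(x,\cdot)$ and its $\Lambda h$-neighbourhood lie in the interval $\Delta=a+[t_\nu+\tau,t_\nu+4\tau]$. By \eqref{conv}, $\sigma_x(\Delta)\to0$. The part of the support where $\rho<\Lambda h$ has length at most $2\Lambda\sigma_x(\Delta)$, which tends to zero. Thus, uniformly on $\mathcal G$,
\[
\int F(x,y)^2\varphi_x(y)^2\,dy\geqslant\varphi_\nu(t_\nu+4\tau)^2-o(1).
\]
Since $\ve=h^3/\pi^2$, Lemma~\ref{lem-insert} yields
\[
\liminf h^{-1}I_{N+1}\geqslant\varphi_\nu(t_\nu+4\tau)^2-\frac{C_\psi\nu}{\pi^2\Lambda}.
\]
We let $\Lambda\to\infty$ and then $\tau\to0$. Replacing $N$ by $N-1$ does not change $\nu$, so \eqref{ion} follows.

\smallskip\noindent{\bf Binding.} Suppose that $I_N=0$ along a sequence with $h\to0$ and $1\leqslant N\leqslant(1-\delta)N_*$. Then $N\geqslant2$, and Lemma~\ref{lem-small} gives $(hN)^3\geqslant\pi^2/32$. Along a subsequence $hN\to\nu\in(0,\nu_*)$. This contradicts \eqref{ion}, because $\mu(\nu)>0$.
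\end{proof}

\section{Saturation above the threshold}
\label{saturation}

Fix $\delta\in(0,1)$ and put
\[
N_0=\lceil(1+\delta)N_*\rceil,\qquad\beta=\delta/5,\qquad K=\lfloor\beta/h\rfloor.
\]
We take $h$ so small that $K\geqslant1$, $N_0>4K+1$ and $E_{N_0}\leqslant-1/6$; the last condition is ensured by Theorem~\ref{thm-energy}. For $0\leqslant k\leqslant K$ and $N>2K$, the quantities
\[
d_k^+(x)=x_{N-k}-x_{N-2K},\qquad d_k^-(x)=x_{2K+1}-x_{k+1}
\]
measure how far the $k+1$ outermost fermions on each side are from the bulk. We say that \emph{$q_N\geqslant E$ on} a set $Z\subset S_N$ if $q_N[\Phi]\geqslant E\|\Phi\|^2$ for all $\Phi$ in the form domain that vanish for $x\notin Z$.

First we show that the two outer groups cannot both stay close to the bulk.

\begin{lemma}\label{lem-hole}
For every $\Lambda>0$ there is $\gamma>0$ such that, for small $h$ and all $N>N_0$, we have $q_N\geqslant E_{N-1}+\gamma$ on the set $\{d_K^+\leqslant\Lambda,\ d_K^-\leqslant\Lambda\}$.
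\end{lemma}

\begin{proof}
We know that $E_{N-1}\leqslant E_{N_0}=e_*+o(1)$. In view of \eqref{W}, it is enough to exclude sequences with $h\to0$, $N>N_0$, $d_K^\pm(x)\leqslant\Lambda$ and $\limsup W(\varphi,x)\leqslant e_*$.

Given such a sequence, we may assume that $hN\to\nu\in(\nu_*,\infty]$, so that \eqref{conv} holds. The intervals $[x_{K+1},x_{2K+1}]$ and $[x_{N-2K},x_{N-K}]$ have length at most $\Lambda$ and $\sigma_x$-measure at least $\beta$. By \eqref{conv} they stay at a bounded distance from $a$. Using \eqref{conv} again, we get
\[
(1+\delta)\nu_*-2\beta\leqslant h(N-2K)=\sigma_x([x_{K+1},x_{N-K}])\leqslant\nu_*+o(1).
\]
This is impossible, since $2\beta<\delta\nu_*$.
\end{proof}

Next we show that a distant group gains only an exponentially small energy from the light particle. The proof uses an exponential weight in the spirit of Agmon \cite{Ag}.

\begin{lemma}\label{lem-remove}
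Let $N>N_0$, $0\leqslant k\leqslant K$ and $N'=N-k-1$. Suppose that $q_{N'}\geqslant E$ on $Z\subset S_{N'}$, where $E\leqslant-1/6$. If $\Phi$ vanishes unless $d_k^+\geqslant5$ and $(x_1,\dots,x_{N'})\in Z$, then
\[
q_N[\Phi]\geqslant E\|\Phi\|^2+\ve\sum_{i>N'}\|\partial_{x_i}\Phi\|^2-2\int e^{-2d_k^+/5}\,\Phi^2.
\]
By reflection, the same holds for $d_k^-$ and the $k+1$ leftmost fermions.
\end{lemma}

\begin{proof}
Set aside the kinetic energy of the fermions with $i>N'$ and freeze their positions. What remains is $q_{N'}[\Phi]-\mathcal V[\Phi]$, where $\mathcal V\geqslant0$ is the attraction between the frozen fermions and the light particle.

Write $a=x_{N-2K}$, $b=x_{N-k}$, $d=b-a$ and $\kappa=1/5$. The point $b$ is frozen, and only the region $d\geqslant5$ matters. Put
\[
u=\frac{\sinh\kappa(y-a)}{\sinh\kappa d}\qquad\text{for }a\leqslant y\leqslant b,
\]
and $u=0$ for $y<a$, $u=1$ for $y>b$. Then
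\[
|\partial_yu|^2\leqslant\kappa^2u^2+\frac{\kappa^2}{\sinh^2\kappa d},\qquad|\partial_au|\leqslant\frac\kappa{\sinh\kappa d}.
\]
Let $v=\Phi\sin(\pi u/2)$ and $w=\Phi\cos(\pi u/2)$. Since $u\leqslant\sin(\pi u/2)$, the localization error in \eqref{ims2} is at most
\[
\frac{\pi^2}{100}\|v\|^2+\frac{\pi^2(1+\ve)}{100}\int\frac{\Phi^2}{\sinh^2\kappa d}\leqslant\frac{\pi^2}{100}\|v\|^2+2\int e^{-2d/5}\,\Phi^2.
\]
The function $w$ vanishes for $y\geqslant b$. Hence $\mathcal V[w]=0$, while $q_{N'}[w]\geqslant E\|w\|^2$ by assumption. The function $v$ vanishes for $y\leqslant a$, so it interacts with at most $2K$ fermions. By \eqref{sup},
\[
q_{N'}[v]-\mathcal V[v]\geqslant\|\partial_yv\|^2-2\beta\|v\|\,\|\partial_yv\|\geqslant-\beta^2\|v\|^2.
\]
Finally, $\beta^2+\pi^2/100<1/6\leqslant-E$. Adding the estimates and integrating over the frozen coordinates, we obtain the lemma.
\end{proof}

\begin{theorem}\label{thm-saturation}
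For every $\delta\in(0,1)$ there is $c>0$ such that, for all sufficiently large $M/m$ and all $N\geqslant N_0=\lceil(1+\delta)N_*\rceil$,
\[
0\leqslant E_{N_0}-E_N\leqslant e^{-cN_*}|E_1|.
\]
\end{theorem}

\begin{proof}
Put $B=e^7$. For $D>0$ let $\vartheta_D(t)$ be equal to $0$ for $t\leqslant D/B$, equal to $\pi/2$ for $t\geqslant D$, and linear in $\log t$ in between. Let $d$ be one of the functions $d_k^\pm$. The partition $\cos\vartheta_D(d)$, $\sin\vartheta_D(d)$ produces in \eqref{ims2} the error
\begin{equation}\label{error}
2\ve\,\vartheta_D'(d)^2\leqslant\frac{\ve}{8d^2}\,{\bf 1}_{d\geqslant D/B}\leqslant\eta(D):=\frac{B^2h^3}{D^2}.
\end{equation}

\noindent{\bf Choice of the scales.} Fix an integer $l$ with $l^3\geqslant72B^2$. Then fix $\Lambda\geqslant5B$, depending only on $\delta$, such that
\begin{equation}\label{Lambda}
\frac1{24D^2}\Bigl(\frac{\beta\Lambda}{8D}\Bigr)^3\geqslant2e^{-2D/(5B)}\qquad\text{for all }D\geqslant\Lambda.
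\end{equation}
Define
\[
J=\Bigl\lfloor\frac K{4l}\Bigr\rfloor,\quad D_j=2^j\Lambda,\quad l_j=l+\lfloor2^{-j-2}K\rfloor,\quad k_0=K,\quad k_{j+1}=k_j-l_j.
\]
Then $k_J\geqslant K/4$. Moreover, $l_j\geqslant l$ and $hl_j\geqslant2^{-j-2}hK\geqslant\beta\Lambda/(8D_j)$. The choice of $l$ and \eqref{Lambda} now give
\begin{equation}\label{gain}
\frac{h^3l_j^3}{12D_j^2}\geqslant3\eta(D_j)+2e^{-2D_j/(5B)}.
\end{equation}

\noindent{\bf Induction over the scales.} Let $N>N_0$. We claim that for $0\leqslant j\leqslant J$
\begin{equation}\label{claim}
q_N\geqslant E_{N-1}+3\eta(D_j)\qquad\text{on }\ \Omega_j=\{d_{k_j}^+\leqslant D_j,\ d_{k_j}^-\leqslant D_j\}.
\end{equation}
For $j=0$ and small $h$ this follows from Lemma~\ref{lem-hole}.

Assume \eqref{claim} for some $j<J$, and let $\Phi$ vanish outside $\Omega_{j+1}$. With $\vartheta^\pm=\vartheta_{D_j}(d_{k_j}^\pm)$, we split $\Phi$ into
\[
\Phi_0=\Phi\cos\vartheta^+\cos\vartheta^-,\qquad\Phi_+=\Phi\sin\vartheta^+,\qquad\Phi_-=\Phi\cos\vartheta^+\sin\vartheta^-.
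\]
By \eqref{error} the localization error is at most $2\eta(D_j)\|\Phi\|^2$. The function $\Phi_0$ vanishes outside $\Omega_j$, so \eqref{claim} applies to it.

To $\Phi_+$ we apply Lemma~\ref{lem-remove} with $k=k_j$, $E=E_{N-1}$ and $Z=S_{N'}$. On its support $d_{k_j}^+\geqslant D_j/B$, and the $l_j$ fermions with indices $N-k_j,\dots,N-k_{j+1}-1$ lie between $x_{N-k_j-1}$ and $x_{N-k_{j+1}}$. The distance between these two points is at most $d_{k_{j+1}}^+\leqslant2D_j$. So \eqref{pauli} and \eqref{gain} give
\[
q_N[\Phi_+]\geqslant\bigl(E_{N-1}+3\eta(D_j)\bigr)\|\Phi_+\|^2.
\]
The same bound holds for $\Phi_-$. Thus $q_N\geqslant E_{N-1}+\eta(D_j)$ on $\Omega_{j+1}$. Since $\eta(D_j)=4\eta(D_{j+1})$, the claim follows.

\smallskip\noindent{\bf Induction over the number of fermions.} Write $D=D_J$, $k=k_J$ and $\eta=\eta(D_J)$. The scale $D$ is exponentially large in $1/h$. Hence, for small $h$,
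\begin{equation}\label{tail}
\frac\ve{8d^2}\geqslant2e^{-2d/5}\qquad\text{for all }d\geqslant D/B.
\end{equation}
We prove two statements for all $N>2K$:
\[
({\rm A}_N)\quad q_N\geqslant E_{N_0}\ \text{ on }\{d_k^+\leqslant D\},\qquad\qquad({\rm B}_N)\quad E_N\geqslant E_{N_0}-\eta.
\]
Both are trivial for $N\leqslant N_0$. Let $N>N_0$, and assume them for smaller numbers of fermions.

To prove $({\rm A}_N)$, take $\Phi$ vanishing outside $\{d_k^+\leqslant D\}$ and split it by means of $\vartheta_D(d_k^-)$. We charge the error \eqref{error} to the two parts separately. The cosine part vanishes outside $\Omega_J$. By \eqref{claim} and $({\rm B}_{N-1})$, its energy minus the error is at least $E_{N-1}+2\eta\geqslant E_{N_0}$ times its squared norm.

From the sine part we remove the $k+1$ leftmost fermions. This does not change $d_k^+$. So by $({\rm A}_{N-k-1})$ we may use Lemma~\ref{lem-remove} with $E=E_{N_0}$ and $Z=\{d_k^+\leqslant D\}$. Inequality \eqref{hardy} in the variable $x_{k+1}$ provides the positive potential $\ve/(2d_k^-)^2$. One half of it absorbs the error \eqref{error}, and by \eqref{tail} the other half absorbs the exponential term. This proves $({\rm A}_N)$.

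To prove $({\rm B}_N)$, split an arbitrary $\Phi$ by means of $\vartheta_D(d_k^+)$. For the cosine part, $({\rm A}_N)$ and \eqref{error} give the lower bound $E_{N_0}-\eta$. For the sine part we use Lemma~\ref{lem-remove} with $E=E_{N-1}$ and $Z=S_{N'}$, and absorb both negative terms by \eqref{hardy} and \eqref{tail} as before. The resulting bound is $E_{N-1}$, which is at least $E_{N_0}-\eta$ by $({\rm B}_{N-1})$.

Finally, $\eta\leqslant h^34^{-J}$, $|E_1|\geqslant h^2/8$, and $J\geqslant\beta/(8lh)$ for small $h$. Since $N_*=\nu_*/h$, the theorem follows from $({\rm B}_N)$.
\end{proof}

Statement $({\rm A}_N)$ shows that the saturation is exact once the fermions are confined on one side. The loss $\eta$ appears only when this confinement is lifted, and we do not know how to avoid it. It does not affect the threshold under any criterion of binding that is not exponentially weak.

\begin{remark}
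Let $\tau=\tau(h)\in(0,1]$ satisfy $h\log\tau\to0$; for instance, $\tau=(m/M)^r$ with any fixed $r\geqslant0$. Let $N_{\max}$ be the largest $N$ with $I_N\geqslant\tau|E_1|$. Then
\[
\frac Mm=\frac{\pi^2}{36}\,N_{\max}^3\,(1+o(1))\qquad\text{as }M/m\to\infty.
\]
\end{remark}

\begin{proof}
Fix $\delta\in(0,1)$ and let $h$ be small. For $N=\lfloor(1-\delta)N_*\rfloor$, Theorem~\ref{thm-binding} shows that $I_N$ is of order $h$, whereas $|E_1|\leqslant h^2/4$. For $N>N_0$, Theorem~\ref{thm-saturation} gives $I_N\leqslant e^{-cN_*}|E_1|<\tau|E_1|$. Hence $\lfloor(1-\delta)N_*\rfloor\leqslant N_{\max}\leqslant N_0$, and $\delta$ is arbitrary.
\end{proof}

\end{document}
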